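\documentclass[twoside,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bR{\mathbb R}
\def\bl{\boldsymbol}
\def\mS{\mathcal S}
\def\mD{\mathcal D}
\def\mB{\mathcal B}
\def\mN{\mathcal N}
\def\mV{\mathcal V}
\def\me{\mathfrak e}
\def\ve{\varepsilon}
\def\p{\partial}
\def\na{\nabla}
\def\Dl{\Delta}
\def\dl{\delta}
\def\om{\omega}
\def\al{\alpha}

\begin{document}
\title{\bf\normalsize UNIQUENESS AT EVERY FLUX AND LERAY'S PROBLEM IN CURVED STRIPS WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
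\maketitle

\begin{abstract}
We study the stationary Navier--Stokes system with the Navier-slip condition in planar strips whose walls may be curved along their entire length. The friction coefficient and the curvature are assumed small compared with the inverse width, by an amount that does not depend on the flux. We prove that for \emph{every} flux there is exactly one solution with subcubic energy growth. When such strips form the outlets of an arbitrary bounded junction, Leray's problem is solvable for fluxes of any size, and each solution approaches the unique flows of the outlets exponentially. In a periodic strip, the normalized flow converges at large flux to a single Euler flow, which we identify. The main tool is a duality estimate in streamline coordinates whose constants do not involve the Reynolds number.
\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the stationary Navier--Stokes system
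\be\label{NS}
\bl u\cdot\na\bl u+\na p-\Dl\bl u=0,\qquad \na\cdot\bl u=0
\ee
in unbounded planar domains, under the Navier-slip boundary condition
\be\label{NBC}
2(\mathbb S\bl u\cdot\bl n)_{\rm tan}+\al\bl u_{\rm tan}=0,\qquad \bl u\cdot\bl n=0 .
\ee
Here $\mathbb S\bl u$ is the symmetric part of $\na\bl u$ and $\bl n$ is the outer normal. The friction coefficient $\al\ge0$ is a smooth function on the boundary, bounded together with all its derivatives.

Our strips need not straighten at infinity. It is convenient to describe them as conformal images of $\Pi=\bR\times(0,1)$. Points of $\Pi$ are written $\zeta=x+iy$, and physical points $z=z_1+iz_2$.

\begin{definition}\label{DSTRIP}
A \emph{curved strip} is a domain $\mS=T(\Pi)$, equipped with a friction coefficient $\al$, where $T$ is holomorphic in $\Pi$, smooth and injective on $\overline\Pi$, and $\log|T'|$ is bounded together with all its derivatives. We put $\lambda=|T'|$, denote the curvature of $\p\mS$ by $\kappa$, and set
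\be\label{EPS}
\ve(\mS):=\frac{(\sup\lambda)^2}{\inf\lambda}\ \sup_{\p\mS}\,(\al+2|\kappa|).
\ee
\end{definition}

The factor $\lambda$ plays the role of the local width, and $\ve(\mS)$ is dimensionless. For a straight strip of width $d$ with constant $\al$, it equals $\al d$. Strips bounded by two graphs are treated in Lemma \ref{LGRAPH}.

\begin{definition}\label{DDOM}
A \emph{distorted domain} with outlets $\mS_1,\dots,\mS_N$ is a smooth connected open set $\mD\subset\bR^2$ which is a disjoint union
\[
\mD=\mD_0\cup\bigcup_{i=1}^NT_i\big([0,\infty)\times(0,1)\big).
\]
Here $\mD_0$ is a bounded Lipschitz domain, called the \emph{junction}, and $\mS_i=T_i(\Pi)$ are curved strips whose friction coefficients agree with that of $\mD$ for $x\ge0$.
\end{definition}

The junction may contain obstacles. A curved strip is itself a distorted domain, with the two outlet maps $T(\zeta+1)$ and $T(i-1-\zeta)$.

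\subsection*{Notations}

We write $\mD_t=\mD_0\cup\bigcup_iT_i([0,t)\times(0,1))$, $\Upsilon_k=\mD_{k+1}\setminus\mD_k$ and $Q_t=(t,t+1)\times(0,1)$. Further,
\[
\na^\perp=(\p_2,-\p_1),\qquad \operatorname{curl}\bl u=\p_2u_1-\p_1u_2,\qquad \bl f\wedge\bl u=f_1u_2-f_2u_1 .
\]
The space $\mV$ consists of the divergence-free fields in $H^1(\mD)$ which have bounded support and are tangent to $\p\mD$. We set
\[
\mB(\bl u,\bl f)=2\int_\mD\mathbb S\bl u:\mathbb S\bl f\,dz+\int_{\p\mD}\al\,\bl u\cdot\bl f\,dl .
\]
A constant is \emph{absolute} if it depends on none of the data. Other constants may depend on the domain, on $\al$ and on the fluxes.

\subsection{Leray's problem with curved outlets}

Fluxes are counted in the direction of increasing $x$. In a distorted domain we prescribe fluxes $\Phi_1,\dots,\Phi_N$ with zero sum. In a single strip we prescribe one flux $\Phi$.

\begin{definition}\label{DSOL}
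A \emph{weak solution} is a divergence-free field $\bl u\in H^1_{\rm loc}(\overline\mD)$, tangent to $\p\mD$ and with the prescribed fluxes, such that
\be\label{WEAK}
\mB(\bl u,\bl f)+\int_\mD\bl u\cdot\na\bl u\cdot\bl f\,dz=0\qquad\text{for all }\bl f\in\mV .
\ee
It is \emph{admissible} if $\|\bl u\|^2_{H^1(\mD_t)}=o(t^3)$ as $t\to\infty$.
\end{definition}

This growth class goes back to Ladyzhenskaya and Solonnikov \cite{LS}. For straight outlets, Leray's problem asks for a solution tending to the Poiseuille flows. A curved outlet carries no explicit flow, so the problem splits into two questions. Does a strip carry only one admissible solution with a given flux? If so, does a flow through a junction settle down to that solution? The energy method answers both when the flux is small. We answer them for fluxes of any size.

\subsection{Main results}

In the three theorems below, $\ve_0$, $c$ and $C$ are positive absolute constants. We denote by $\bl u_0=\na^\perp(\operatorname{Im}T^{-1})$ the potential flow of unit flux in $\mS$. Its speed is $1/\lambda$.

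\begin{theorem}\label{T1}
Let $\mS$ be a curved strip with $\ve(\mS)\le\ve_0$. For every $\Phi\in\bR$, problem \eqref{NS}--\eqref{NBC} has exactly one admissible solution $\bl U^\mS_\Phi$ with flux $\Phi$. It is smooth, it is bounded together with all its derivatives, and
\be\label{NEAR}
|\bl U^\mS_\Phi-\Phi\bl u_0|\le C\ve(\mS)\,|\Phi\bl u_0|\qquad\text{in }\overline\mS .
\ee
\end{theorem}

\begin{theorem}\label{T2}
Let $\mD$ be a distorted domain whose outlets satisfy $\ve(\mS_i)\le\ve_0$. Let $\Phi_1,\dots,\Phi_N$ be any nonzero numbers with zero sum. Then an admissible solution exists. Every admissible solution $\bl u$ is smooth, and for all $i$, all $m\ge0$ and all $x\ge0$, $0\le y\le1$,
\be\label{DECAY}
\big|\na^m(\bl u-\bl U^{\mS_i}_{\Phi_i})\big|\big(T_i(x+iy)\big)\le C_m\exp\Big(-\frac{c\,x}{1+|\Phi_i|}\Big).
\ee
Here $C_m$ depends only on $m$, $\mD$, $\al$ and the fluxes.
\end{theorem}

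A strip is \emph{periodic} if $T(\zeta+\ell)-T(\zeta)$ is constant for some $\ell>0$ and $\al\circ T$ is $\ell$-periodic. By uniqueness, $\bl U^\mS_\Phi$ is then periodic, and its pressure falls by a fixed amount $P(\Phi)$ over each period. We label the walls $\p_j\mS=T(\{y=j\})$, $j=0,1$, and take $\kappa>0$ where a wall turns to the left as $x$ increases.

\begin{theorem}\label{T3}
Let $\mS$ be periodic with $\ve(\mS)\le\ve_0$. As $|\Phi|\to\infty$, the whole family $\bl U^\mS_\Phi/\Phi$ converges uniformly to a periodic Euler flow $\bl u_E=\na^\perp\Psi_E$ without stagnation points. One has $\Psi_E=j$ on $\p_j\mS$ and $\Dl\Psi_E=F(\Psi_E)$, where $F\in C^{1,1}([0,1])$ satisfies
\be\label{LAW}
\Gamma(s)F'(s)=-G,\qquad \Gamma(j)F(j)=\int_{\p_j\mS}\big((-1)^j\al-2\kappa\big)|\bl u_E|^2dl\quad(j=0,1).
\ee
Here $\Gamma(s)=\int_{\{\Psi_E=s\}}|\bl u_E|\,dl$, all integrals are over one period, and $G=\lim_{|\Phi|\to\infty}P(\Phi)/\Phi$. Moreover $G>0$, unless $\mS$ is straight and $\al\equiv0$.
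\end{theorem}

\begin{remark}\label{R1}
\leavevmode
\begin{itemize}
\item Uniqueness in Theorem \ref{T1} is global. A competing solution is not assumed to be bounded, symmetric, free of eddies, or close to a given flow. In particular, steady symmetry breaking and period doubling do not occur in such a strip at any Reynolds number.

\item The strip need not be close to a straight one. Let $g'$ and $b$ be bounded with all their derivatives, with $\inf b>0$, and let $\al$ be any finite constant. By Lemma \ref{LGRAPH} and scaling, the channel $\{g(z_1)<z_2<g(z_1)+d\,b(z_1)\}$ has $\ve=O(d)$ as $d\to0$. So the theorems apply to all sufficiently thin channels of this form.

\item Theorem \ref{T2} places no restriction on the shape of the junction or on the friction there. For straight outlets with constant $\al$, the limits are the Poiseuille flows, by uniqueness.

\item Some growth restriction is needed in Theorem \ref{T1}. In $\Pi$ with $\al=0$, Kovasznay's flows \cite{Kov}, with stream functions $\Phi y+Ae^{-\mu x}\sin\pi y$ and $\mu^2+\Phi\mu=\pi^2$, solve \eqref{NS}--\eqref{NBC} for every $A$. The positive root satisfies $\mu\sim\pi^2/\Phi$ as $\Phi\to+\infty$. Hence the rate in \eqref{DECAY} has the best possible order for bounded flows in a downstream half-strip.

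\item By Theorem \ref{T3}, the drag is asymptotically linear in the flux. Even under total slip, the limit in a non-straight periodic strip is not the potential flow: its vorticity is strictly monotone across the streamlines.
\end{itemize}
\end{remark}

\subsection{Influence of the friction coefficient and the curvature}

Li, Pan and Yang \cite{LPY} solved Leray's problem with straight outlets when $\al\Phi/(1+\al)$ is small. They obtained uniqueness only when $\Phi$ itself is small, however small $\al$ may be, and singled out uniqueness as the harder question. Our hypothesis concerns the walls alone, and the same $\ve_0$ serves for all fluxes.

Two questions are not settled here. First, our method does not reach large $\ve(\mS)$. In particular, it says nothing about the classical no-slip problem at large flux. Second, Theorem \ref{T2} determines the far field of every solution, but it does not assert uniqueness inside an arbitrary junction.

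\subsection{Difficulties, outline of the proof and related works}

\subsubsection*{Difficulties and corresponding strategies}

The difference $\bl v$ of two solutions $\bl u$, $\tilde{\bl u}$ produces the term $\int\bl v\cdot\na\bl u\cdot\bl v$ in the energy identity. Near a curved wall $\na\bl u$ is of order $\Phi$, so this term cannot be absorbed at large flux. The vorticity equation contains the worse term $\bl v\cdot\na\operatorname{curl}\bl u$, because curved walls sustain thin vorticity layers. We proceed as follows.
\begin{itemize}
\item[(i)] The maximum principle for the vorticity shows that a bounded solution has no stagnation points, whatever the nonzero flux. Its stream function is therefore a global coordinate.

\item[(ii)] We write each solution in its \emph{own} streamline coordinates, and compare vorticities at equal values of the stream function. Convection becomes the same linear operator $\Phi\p_x$ for both solutions, and $\Phi$ appears nowhere else.

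\item[(iii)] The nonlinearity now sits in the viscous term. We move both derivatives onto a test function, so that no derivative of the vorticity is needed. The test function solves an equation for $\Dl+\Phi\p_x$, and the $H^2$ estimate for this operator is uniform in $\Phi$.
\end{itemize}

\subsubsection*{Outline of the proof}

Section \ref{PRE} transfers the problem to $\Pi$ and collects linear estimates. Section \ref{SEU} shows that admissible solutions exist and are bounded. It then establishes the main estimate, Proposition \ref{KEY}, and deduces Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Section \ref{SAS}.

\subsubsection*{Some related works}

Under the no-slip condition, Leray's problem was solved for small flux by Amick \cite{Amick}. Ladyzhenskaya and Solonnikov \cite{LS} constructed solutions for every flux, and obtained uniqueness and asymptotics for small flux; see also \cite[Chapter XIII]{Galdi} and \cite{GKRS}. For straight strips at large flux, local and conditional uniqueness results are in \cite{SWX3,GGKRS}. Sha, Wang and Xie \cite{SWX4} proved that bounded axisymmetric flows without reversal in a circular pipe are Hagen--Poiseuille flows. They also use a multiplier built from the stream function, but it relies on the explicit profile. Non-periodic rough channels were treated at small flux in \cite{BGV,DGV}.

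Under the slip condition, the closest works besides \cite{LPY} are those of Mucha and of Sha, Wang and Xie. For $\al=0$ and straight outlets, Leray's problem was solved for all fluxes in \cite{Mu1,Mu2} under a geometric restriction, and in general in \cite{LPY,SWX1}. For $\al>0$, \cite{SWX2} gives existence in general channels for all fluxes, with uniqueness and convergence for small flux. The use of the vorticity maximum principle in (i) is due to Mucha \cite{Mu3}, who deduced existence for all fluxes under a smallness condition on friction and curvature. In \cite{Mu4} he gave conditions for uniqueness in bounded pipe-like domains with inflow. We know of no earlier theorem giving uniqueness for all fluxes in an infinite curved strip.

The coordinates in (ii) are those of von Mises \cite{vM} and Dubreil-Jacotin \cite{DJ}, and (iii) is an instance of the transposition method \cite{LM}. Our existence proof follows \cite{LS}, with Hardy's inequality applied to the normal velocity as in \cite{LPY,SWX2}. The law \eqref{LAW} is a through-flow counterpart of the conditions of Batchelor \cite{Bat} and Wood \cite{Wood} for closed streamlines. Another inviscid limit with Navier friction in a periodic channel is studied in \cite{CWW}.

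\section{Preliminary}\label{PRE}

\subsection{The equations in conformal coordinates}\label{SCONF}

Let $\mS$ be a curved strip with $\ve=\ve(\mS)\le1$. The Navier--Stokes scaling preserves both $\Phi$ and $\ve$. When working in one strip or one outlet, we may therefore assume $\sup\lambda=1$.

Let $\bl u=\na^\perp\Psi$ be a smooth solution, with $\Psi=0$ on $\p_0\mS$, and let $w=\operatorname{curl}\bl u=\Dl\Psi$. On the walls put $\bl\tau=T'/\lambda$ and $\bl\nu=i\bl\tau$, so that $\p_{\bl\tau}\bl\tau=\kappa\bl\nu$. Differentiating $\bl u\cdot\bl\nu=0$ along a wall gives $\bl\nu\cdot\p_{\bl\tau}\bl u=\kappa\,\bl u\cdot\bl\tau$. Hence $2\bl\tau\cdot\mathbb S\bl u\,\bl\nu=w+2\kappa\,\bl u\cdot\bl\tau$. Since $\bl n=(-1)^{j+1}\bl\nu$ on $\p_j\mS$, condition \eqref{NBC} reads
\[
w=\big((-1)^j\al-2\kappa\big)\,\bl u\cdot\bl\tau\qquad\text{on }\p_j\mS .
\]
Both sides of the vorticity equation $\Dl w=\bl u\cdot\na w$ acquire the same factor under a conformal map. So for $\Phi\ne0$, the functions $\psi=\Phi^{-1}\Psi\circ T$ and $\om=\Phi^{-1}w\circ T$ satisfy
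\be\label{SYS}
\left\{
\begin{aligned}
&\Dl\psi=J\om,\qquad \Dl\om=\Phi(\psi_y\om_x-\psi_x\om_y)&&\text{for }0<y<1,\\
&\psi=j,\qquad \om=\beta_j\psi_y&&\text{for }y=j\in\{0,1\},
\end{aligned}\right.
\ee
where $J=\lambda^2$ and $\beta_j=((-1)^j\al-2\kappa)/\lambda$.

By the Cauchy--Riemann equations, the bounded harmonic function $\p_y\log\lambda$ equals $-\lambda\kappa$ on $\p\Pi$. Its modulus is therefore at most $\ve/2$, and we obtain
\be\label{COEF}
0<J\le1,\qquad|J_y|\le1,\qquad|\beta_j|\le\ve .
\ee

The next lemma expresses our hypothesis in Cartesian terms.

\begin{lemma}\label{LGRAPH}
Let $\mS=\{g_0(z_1)<z_2<g_1(z_1)\}$, where $1\le g_1-g_0\le M$, $|g_j'|+|g_j''|\le M$, and all higher derivatives of $g_j$ are bounded. Then $\mS$ is a curved strip with $C_M^{-1}\le\lambda\le C_M$. Consequently
\[
\ve(\mS)\le C_M\big(\sup\al+\sup|g_0''|+\sup|g_1''|\big),
\]
where $C_M$ depends only on $M$.
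\end{lemma}

\begin{proof}
Let $x+iy=T^{-1}$ map $\mS$ conformally onto $\Pi$, with $y=j$ on the graph of $g_j$. Boundary estimates for the bounded harmonic function $y$ give $\|\na y\|_{C^{1/2}}\le C_M$, and they bound all its higher derivatives. By Harnack's inequality, $y$ and $1-y$ are at least $c_{M,\sigma}>0$ at points whose distance from $\p\mS$ is at least $\sigma$. Hopf's barrier then gives $|\na y|\ge c_M$ on $\p\mS$, and hence a lower bound in a uniform neighbourhood of $\p\mS$. Outside this neighbourhood we use Koebe's inequality $4|\na y|\ge\min(y,1-y)/\operatorname{dist}(z,\p\mS)$. Finally, $\lambda=1/|\na y|$.
\end{proof}

\subsection{Linear estimates and Korn's inequality}

\begin{lemma}\label{LFLAT}
There is an absolute constant $C_*$ with the following properties.
\begin{itemize}
\item[(i)] For every $\Phi\in\bR$, the operator $\Dl+\Phi\p_x$ maps $H^2\cap H^1_0(\Pi)$ onto $L^2(\Pi)$, and
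\[
\|\varphi\|_{H^2}\le C_*\|\Dl\varphi+\Phi\varphi_x\|_{L^2}.
\]
The same holds on every cylinder $(\bR/\ell\mathbb Z)\times(0,1)$.
\item[(ii)] If $\varphi\in C^2(\overline\Pi)$ is bounded and vanishes on $\p\Pi$, then
\[
\|\na\varphi\|_{L^\infty}+\sup_t\|\na^2\varphi\|_{L^4(Q_t)}\le C_*\|\Dl\varphi\|_{L^\infty}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
On $e^{i\xi x}\sin n\pi y$, $n\ge1$, the operator in (i) acts as multiplication by $-(\xi^2+n^2\pi^2)+i\Phi\xi$. This number has modulus at least $\xi^2+n^2\pi^2$, so (i) follows from Plancherel's theorem. In (ii), comparison with a multiple of $y(1-y)$ gives $|\varphi|\le\frac18\|\Dl\varphi\|_{L^\infty}$. Now apply the local $W^{2,4}$ estimate up to a flat boundary \cite[Theorem 9.13]{GT} and Sobolev's embedding.
\end{proof}

\begin{lemma}[Korn's inequality]\label{LKORN}
If $\ve_0$ is a small enough absolute constant and $\ve(\mS_i)\le\ve_0$ for all $i$, then
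\[
\|\bl f\|_{H^1(\mD)}\le C_\mD\|\mathbb S\bl f\|_{L^2(\mD)}\qquad\text{for all }\bl f\in\mV .
\]
\end{lemma}

\begin{proof}
For smooth $\bl f\in\mV$, integration by parts gives
\be\label{KID}
2\|\mathbb S\bl f\|_{L^2}^2-\|\na\bl f\|_{L^2}^2=\|\na\bl f\|_{L^2}^2-\|\operatorname{curl}\bl f\|_{L^2}^2=\int_{\p\mD}(\bl f\cdot\na\bl f)\cdot\bl n\,dl .
\ee
The last integrand is $\pm\kappa|\bl f|^2$. Hence, by density,
\be\label{K1}
\|\na\bl f\|_{L^2}^2\le2\|\mathbb S\bl f\|_{L^2}^2+\int_{\p\mD}|\kappa||\bl f|^2dl\qquad\text{for all }\bl f\in\mV.
\ee

Fix an outlet $\mathcal O=T_i(\{x>0\})$ and let $d=\sup\lambda$. The flux of $\bl f$ is zero, so its stream function $\varphi(x,y)$ may be taken to vanish on both walls. It satisfies $\Dl\varphi=\lambda^2(\operatorname{curl}\bl f)\circ T_i$. Let $\chi(x)$ vanish for $x\le0$ and equal $1$ for $x\ge1$. Lemma \ref{LFLAT}(i) with $\Phi=0$ gives
\[
\|\chi\varphi\|_{H^2(\Pi)}\le C_*d\,\|\operatorname{curl}\bl f\|_{L^2(\mathcal O)}+C\|\bl f\|_{L^2(\mD_1)} .
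\]
This implies $\|\bl f\|_{L^2(\mD)}\le C\|\na\bl f\|_{L^2(\mD)}+C\|\bl f\|_{L^2(\mD_1)}$.

On the walls, $|\kappa||\bl f|^2dl=|\kappa|\lambda^{-1}\varphi_y^2\,dx\le\ve_0d^{-2}\varphi_y^2\,dx$. By the trace theorem in $\Pi$, the part $x>1$ of the outlet contributes at most $C'\ve_0\|\na\bl f\|^2_{L^2(\mathcal O)}+C\|\bl f\|^2_{L^2(\mD_1)}$ to the boundary term of \eqref{K1}, with $C'$ absolute. The remaining compact part of $\p\mD$ contributes at most $\frac14\|\na\bl f\|_{L^2}^2+C\|\bl f\|^2_{L^2(\mD_1)}$. If $C'\ve_0\le\frac14$, we conclude that
\be\label{K2}
\|\bl f\|_{H^1(\mD)}\le C\|\mathbb S\bl f\|_{L^2(\mD)}+C\|\bl f\|_{L^2(\mD_1)} .
\ee

Suppose now that $\|\bl f_n\|_{H^1}=1$ and $\|\mathbb S\bl f_n\|_{L^2}\to0$. Any weak limit is a rigid motion in $L^2(\mD)$, and so it vanishes. By Rellich's theorem $\bl f_n\to0$ in $L^2(\mD_1)$, which contradicts \eqref{K2}.
\end{proof}

\subsection{Other useful lemmas}

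The first is a discrete form of the differential inequality argument of \cite{LS}.

\begin{lemma}\label{LGROW}
Let $C_1\ge1$, $\Lambda\ge2C_1$ and $k\ge2C_1\sqrt\Lambda$. Suppose that $E\le E'$ and
\[
\Lambda k<E\le C_1\big(k+(E'-E)^{3/2}\big).
\]
Then $E'-E\ge(E/(2C_1))^{2/3}$ and $E'>\Lambda(k+1)$.
\end{lemma}

\begin{proof}
Since $C_1k<E/2$, we have $(E'-E)^{3/2}\ge E/(2C_1)>\Lambda^{3/2}$.
\end{proof}

The second is the usual consequence of the local $W^{2,q}$ theory for the Stokes system with condition \eqref{NBC} \cite{AACG} and of elliptic bootstrapping \cite{ADN}. The constants are uniform along the outlets, because $\log\lambda$ and $\al$ are bounded with all their derivatives.

\begin{lemma}\label{LREG}
A weak solution belongs to $C^\infty(\overline\mD)$ and satisfies \eqref{NS}--\eqref{NBC} with a smooth pressure. If $\|\bl u\|_{H^1(\mD_0)}+\sup_k\|\bl u\|_{H^1(\Upsilon_k)}\le R$, then $\|\bl u\|_{C^m(\overline\mD)}\le C(m,R,\mD,\al)$ for every $m$.
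\end{lemma}

\section{Existence and uniqueness of the solution}\label{SEU}

In the first two subsections, $\mD$ is a distorted domain with $\ve(\mS_i)\le\ve_0$, and the fluxes are any real numbers with zero sum.

\subsection{Construction of the flux carrier}

The cross-sections $T_i(\{x=1\})$ all lie on the outer boundary of $\mD_1$, where they alternate with arcs of the unbounded components of $\p\mD$. Since $\sum\Phi_i=0$, we can assign a constant to each component of $\p\mD$ so that the jump across the $i$-th outlet is $\Phi_i$.

Let $r\in C^\infty(\overline\mD)$ be positive in $\mD$, vanish on $\p\mD$ with nonzero gradient, and equal $y(1-y)$ in the outlets for $x\ge1$. For small $r_0>0$, the assigned constants extend to a locally constant function $\Psi_0$ on $\{r<2r_0\}$. Given $\dl>0$, choose a Hopf cut-off $\sigma$, with $\sigma=1$ near $0$, $\sigma=0$ on $[r_0,\infty)$ and $|\sigma'(t)|\le\dl/t$. Define
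\[
\bl a=\na^\perp\big(\Psi_0\,\sigma(r)\big)=\Psi_0\,\sigma'(r)\na^\perp r .
\]
This field is smooth and divergence-free, vanishes near $\p\mD$, carries the prescribed fluxes, and satisfies $|\bl a|+|\na\bl a|\le C_\dl$.

Let $\bl v$ be tangent to $\p\mD$. Then $\bl v\cdot\na r$ vanishes on $\p\mD$, and $|\bl v\wedge\bl a|\le C\dl\,|\bl v\cdot\na r|/r$. Hardy's inequality, applied along the lines $x=\text{const}$ in the outlets and in boundary charts in the junction, gives
\be\label{HOPF}
\|\bl v\wedge\bl a\|_{L^2(\mD_k)}\le C\dl\,\|\bl v\|_{H^1(\mD_k)},\qquad k\ge2,
\ee
with $C$ independent of $k$ and $\dl$. The same bound holds on each piece $T_i(\{t_1<x<t_2\})$ with $t_1\ge1$.

\subsection{Existence and boundedness}

\begin{proposition}\label{PEX}
An admissible solution exists. Every admissible solution satisfies $\|\bl u\|_{C^m(\overline\mD)}\le C_m$ for all $m$, where $C_m$ depends only on $m$, $\mD$, $\al$ and the fluxes.
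\end{proposition}

\begin{proof}
Since gradients are orthogonal to $\mV$, we may rewrite \eqref{WEAK} as
\be\label{WEAK2}
\mB(\bl u,\bl f)+\int_\mD(\operatorname{curl}\bl u)\,\bl f\wedge\bl u\,dz=0 .
\ee

\emph{Step 1: an energy inequality.} Let $\bl v=\bl u-\bl a$, $E_k=\|\bl v\|^2_{H^1(\mD_k)}$ and $e_k=E_{k+1}-E_k$. In each outlet, $\bl v$ has a stream function vanishing on both walls. Cutting it off between $x=k$ and $x=k+1$, we get $\bl v_k\in\mV$ which equals $\bl v$ in $\mD_k$, vanishes outside $\mD_{k+1}$, and satisfies $\|\bl v_k\|^2_{H^1(\Upsilon_k)}\le Ce_k$. By \eqref{WEAK2},
\[
\mB(\bl v_k,\bl v_k)=-\mB(\bl v-\bl v_k,\bl v_k)-\mB(\bl a,\bl v_k)-\int_\mD(\operatorname{curl}\bl u)\,\bl v_k\wedge\bl u\,dz .
\]
In $\mD_k$ we have $\bl v_k\wedge\bl u=\bl v\wedge\bl a$, and we apply \eqref{HOPF}. In $\Upsilon_k$ we use the embedding $H^1\subset L^4$. Together with Lemma \ref{LKORN}, this gives
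\[
E_k\le Ce_k+C_\dl\sqrt k\,(E_k+e_k)^{1/2}+C\dl E_k+C_\dl(1+e_k)^{3/2}.
\]
Fix $\dl$ so that $C\dl\le\frac12$. Then, for some $C_1\ge1$,
\be\label{EK}
E_k\le C_1\big(k+(E_{k+1}-E_k)^{3/2}\big),\qquad k\ge2 .
\ee
For an integer $n$, let $\tilde E_k$ be the squared $H^1$ norm of $\bl v$ on $T_i(\{|x-n|<k\})$. Cutting off at both ends shows that $\tilde E_k$ also obeys \eqref{EK} for $2\le k\le n-2$, with $C_1$ independent of $n$.

\emph{Step 2: uniform local bounds.} Apply Lemma \ref{LGROW} with $\Lambda=2C_1$. If $E_k>2C_1k$ for one $k\ge(2C_1)^{3/2}$, then $E_{k+1}-E_k\ge(E_k/(2C_1))^{2/3}$ for all later $k$. Thus $E_k^{1/3}$ grows at least linearly, which contradicts admissibility. So $E_k\le2C_1k$ for all $k\ge(2C_1)^{3/2}$.

Next take $\Lambda=8C_1$, fix an integer $k_*\ge2C_1\sqrt\Lambda$, and let $n\ge k_*+2$. If $\tilde E_{k_*}>\Lambda k_*$, repeated use of Lemma \ref{LGROW} gives $\tilde E_{n-1}>8C_1(n-1)$. This is impossible, because $\tilde E_{n-1}\le E_{2n}\le4C_1n$. Hence $\tilde E_{k_*}\le\Lambda k_*$ for all such $n$, and Lemma \ref{LREG} gives the $C^m$ bounds.

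\emph{Step 3: existence.} For an integer $R\ge2$, let $\mV_R$ be the Hilbert space of fields in $\mV$ vanishing outside $\mD_R$. For $\bl v\in\mV_R$, put $\bl u=\bl a+\bl v$ and $\bl f=\bl v$ in the left side of \eqref{WEAK2}. By Lemma \ref{LKORN}, \eqref{HOPF} and our choice of $\dl$, the result is at least $c_\mD\|\bl v\|_{H^1}^2-C_R\|\bl v\|_{H^1}$ with $c_\mD>0$. The Galerkin method and Brouwer's theorem \cite[Lemma IX.3.1]{Galdi} therefore yield $\bl v^R\in\mV_R$ such that $\bl a+\bl v^R$ satisfies \eqref{WEAK2} for all $\bl f\in\mV_R$.

All the cut-offs of $\bl v^R$ used in Step 1 lie in $\mV_R$, and its energies $E_k$ are bounded in $k$. So Step 2 bounds $\bl v^R$ in $H^1_{\rm loc}(\overline\mD)$, with $E_k\le2C_1k$ for large $k$, uniformly in $R$. A subsequence converges weakly in $H^1_{\rm loc}$ and strongly in $L^4_{\rm loc}$. Adding $\bl a$ to the limit gives an admissible solution.
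\end{proof}

\subsection{Uniqueness result}

\subsubsection{Estimate of the vorticity}

For a solution of \eqref{SYS}, set
\[
\mN_t(\psi,\om)=\|\om\|_{L^\infty(Q_t)}+\|\na(\psi-y)\|_{L^\infty(Q_t)}+\|\na^2\psi\|_{L^4(Q_t)} .
\]

\begin{lemma}\label{LMAX}
Let $(\psi,\om)$ solve \eqref{SYS} in $\Pi$, where $\psi$, $\om$, $J$, $\beta_j$ are bounded with all their derivatives. If \eqref{COEF} holds with $C_*\ve\le\frac12$, then $\mN_t(\psi,\om)\le2(1+C_*)\ve$ for all $t$.
\end{lemma}

\begin{proof}
Let $M=\sup|\om|$. A suitable sequence of translates of $(\psi,\om)$ in $x$ converges in $C^\infty_{\rm loc}(\overline\Pi)$ to a pair for which $|\om|$ attains the value $M$. By the strong maximum principle for the second equation in \eqref{SYS}, this value is attained on $\p\Pi$. Thus $M=\sup_{\p\Pi}|\om|$. The boundary condition and Lemma \ref{LFLAT}(ii), applied to $\psi-y$, give
\be\label{MAXP}
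M\le\ve\sup|\psi_y|\le\ve(1+C_*M).
\ee
So $M\le2\ve$, and Lemma \ref{LFLAT}(ii) bounds the other two terms.
\end{proof}

\subsubsection{The main estimate}

\begin{proposition}\label{KEY}
There are absolute constants $\dl_0\in(0,\frac14]$, $c_0>0$ and $C$ with the following property. Let $\Phi\in\bR$, $L\ge2$, and let \eqref{COEF} hold with $\ve\le\dl_0$. Let $(\psi_1,\om_1)$ and $(\psi_2,\om_2)$ be smooth solutions of \eqref{SYS} on $[-L,L]\times[0,1]$, both satisfying
\be\label{SMALL}
\mN_t\le\dl_0\qquad\text{for }-L\le t\le L-1 .
\ee
Then
\be\label{SV}
\sup_{|x|\le1}|\psi_1-\psi_2|\le C(1+|\Phi|)\exp\Big(-\frac{c_0L}{1+|\Phi|}\Big).
\ee
\end{proposition}

\begin{proof}
All constants in this proof are absolute.

\emph{Step 1: streamline coordinates.} Let $(\psi,\om)$ be either solution. Since $\psi_y\ge\frac34$, we can define $Y$ and $W$ on $[-L,L]\times[0,1]$ by
\[
\psi\big(x,Y(x,s)\big)=s,\qquad W(x,s)=\om\big(x,Y(x,s)\big).
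\]
On functions of $(x,s)$, the symbols $\na$ and $\Dl$ refer to these variables. We have $Y(x,j)=j$, $\psi_y=1/Y_s$ and $\psi_x=-Y_x/Y_s$. By \eqref{SMALL} and the chain rule,
\be\label{YB}
|W|+|\na Y-(0,1)|\le C\dl_0,\qquad\|\na^2Y\|_{L^4(Q_t)}\le C\dl_0 .
\ee
For a smooth function $f(x,s)$, write $\tilde f(x,y)=f(x,\psi(x,y))$. Since $\Dl\psi=J\om$, at corresponding points we have
\be\label{CHAIN}
\Dl\tilde f=A(\na Y):\na^2f+J(x,Y)Wf_s,\qquad
A(q)=\begin{pmatrix}1&-q_1/q_2\\-q_1/q_2&(1+q_1^2)/q_2^2\end{pmatrix}.
\ee
Note that $A(0,1)$ is the identity matrix $I$. Taking $f=Y$, for which $\tilde f=y$, we find
\be\label{YEQ}
A(\na Y):\na^2Y+J(x,Y)WY_s=0 .
\ee

Now let $f$ vanish for $s=0,1$ and near $x=\pm L$. Multiply the second equation of \eqref{SYS} by $\tilde f$ and move all derivatives onto $\tilde f$. Because $\psi_y\p_x\tilde f-\psi_x\p_y\tilde f=\psi_yf_x(x,\psi)$, the result is
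\be\label{VW0}
\iint\om\big(\Dl\tilde f+\Phi\psi_yf_x(x,\psi)\big)\,dx\,dy=\int\big[\beta_j\psi_y^2f_s\big]_{j=0}^{j=1}dx .
\ee
The bracket denotes the value on the upper wall minus the value on the lower wall. Substituting $dy=Y_s\,ds$ and using \eqref{CHAIN}, we obtain
\be\label{VW}
\iint W(\Dl f+\Phi f_x)\,dx\,ds=-\iint\big(\mathcal M:\na^2f+\mathcal Rf_s\big)\,dx\,ds+\int\big[\mathcal Kf_s\big]_{j=0}^{j=1}dx,
\ee
where
\[
\mathcal M=W\big(Y_sA(\na Y)-I\big),\qquad\mathcal R=J(x,Y)W^2Y_s,\qquad\mathcal K=\beta_jY_s^{-2}.
\]
The flux appears only on the left of \eqref{VW}, which is linear in $W$. By density, \eqref{VW} holds for all $f\in H^2\cap H^1_0(\Pi)$ supported in a compact subinterval of $|x|<L$.

\emph{Step 2: the displacement of the streamlines.} Put
\[
h=Y_1-Y_2,\qquad\Theta=W_1-W_2 .
\]
Then $h=0$ for $s=0,1$, and $|h|+|\na h|+|\Theta|\le C$. Subtracting the two equations \eqref{YEQ}, and using \eqref{COEF} and \eqref{YB}, we get
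\be\label{HEQ}
|\Dl h|\le C|\Theta|+C\dl_0\big(|h|+|\na h|+|\na^2h|\big)+C|\na^2Y_2||\na h| .
\ee

Let $0<\mu\le1$. Choose $\chi\in C_c^\infty(-L,L)$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le L-1$, and $|\chi'|+|\chi''|\le C$. Set $\rho(x)=\chi(x)/\cosh\mu x$ and $\me=e^{-\mu L}$. Then
\be\label{RHO}
|\rho'|+|\rho''|\le C\mu\rho+C\me\,\bl 1_{\{L-1<|x|<L\}} .
\ee
Write $H=\|\rho h\|_{H^2(\Pi)}$ and $Z=\|\rho\Theta\|_{L^2(\Pi)}$. Leibniz's rule and \eqref{RHO} give
\be\label{COMM}
\|\rho\na h\|_{H^1}+\|\rho\na^2h\|_{L^2}\le C(H+\me),\qquad\|\Dl(\rho h)-\rho\Dl h\|_{L^2}\le C\mu H+C\me .
\ee
On each unit square, H\"older's and Sobolev's inequalities give
\[
\big\||\na^2Y_2|\,\rho\na h\big\|_{L^2(Q_t)}\le\|\na^2Y_2\|_{L^4(Q_t)}\|\rho\na h\|_{L^4(Q_t)}\le C\dl_0\|\rho\na h\|_{H^1(Q_t)} .
\]
We square this and sum over a covering of $(-L,L)\times(0,1)$ of multiplicity at most two. Lemma \ref{LFLAT}(i) with $\Phi=0$, together with \eqref{HEQ} and \eqref{COMM}, now gives $H\le C(\dl_0+\mu)H+CZ+C\me$. For small $\dl_0$ and $\mu$, therefore,
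\be\label{HZ}
H\le C(Z+\me).
\ee

\emph{Step 3: the difference of the vorticities.} By Lemma \ref{LFLAT}(i), there is $\varphi\in H^2\cap H^1_0(\Pi)$ with
\[
\Dl\varphi+\Phi\varphi_x=\rho\Theta,\qquad\|\varphi\|_{H^2}\le C_*Z .
\]
For $f=\rho\varphi$ we have
\be\label{DUAL}
Z^2=\iint\Theta(\Dl f+\Phi f_x)-\iint\Theta\big(2\rho'\varphi_x+\rho''\varphi+\Phi\rho'\varphi\big).
\ee
By \eqref{RHO}, the second integral is bounded in modulus by $C(1+|\Phi|)(\mu Z+\me)Z$.

For the first integral, we use \eqref{VW} for both solutions with the same $f$, and subtract. By \eqref{COEF} and \eqref{YB},
\[
|\mathcal M_1-\mathcal M_2|+|\mathcal R_1-\mathcal R_2|\le C\dl_0\big(|\Theta|+|h|+|\na h|\big),\qquad|\mathcal K_1-\mathcal K_2|\le C\dl_0|h_s| .
\]
Also, by \eqref{RHO},
\[
|\na^2f|+|f_s|\le C\big(\rho+\me\,\bl 1_{\{L-1<|x|<L\}}\big)\big(|\varphi|+|\na\varphi|+|\na^2\varphi|\big).
\]
So the interior terms contribute at most $C\dl_0(Z+H+\me)Z$. By the trace theorem and \eqref{COMM}, the boundary term contributes at most
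\[
C\dl_0\|\rho h_s\|_{L^2(\p\Pi)}\|\varphi_s\|_{L^2(\p\Pi)}\le C\dl_0(H+\me)Z .
\]
Inserting these bounds and \eqref{HZ} in \eqref{DUAL}, we arrive at
\[
Z\le C\big(\dl_0+(1+|\Phi|)\mu\big)Z+C(1+|\Phi|)\me .
\]

Take $\mu=c_0/(1+|\Phi|)$, with $\dl_0$ and $c_0$ so small that \eqref{HZ} holds and $C(\dl_0+c_0)\le\frac12$. Then $Z+H\le C(1+|\Phi|)\me$. Finally, at the point $y=Y_1(x,s)$ we have
\[
|\psi_1-\psi_2|(x,y)=|\psi_2(x,Y_2(x,s))-\psi_2(x,Y_1(x,s))|\le2|h(x,s)| .
\]
Since $H^2(\Pi)\subset L^\infty(\Pi)$ and $\rho\ge\frac12$ for $|x|\le1$, estimate \eqref{SV} follows.
\end{proof}

\subsubsection{End of the proof of Theorem \ref{T1}}

We now fix $\ve_0$ so that Lemma \ref{LKORN} holds and
\be\label{E0}
2(1+C_*)\ve_0\le\dl_0/2 .
\ee
By Proposition \ref{PEX}, admissible solutions exist, and each is bounded with all its derivatives.

Let $\Phi\ne0$. Lemma \ref{LMAX} applies to every admissible solution. It gives \eqref{NEAR}, because $|\bl u-\Phi\bl u_0|=|\Phi||\na(\psi-y)|/\lambda$. It also gives \eqref{SMALL} for all $t$. So for two admissible solutions, Proposition \ref{KEY} applies on intervals with any centre and any length. Letting $L\to\infty$ shows that the solutions coincide.

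If $\Phi=0$, apply the argument of Lemma \ref{LMAX} to $\Psi\circ T$ and $w\circ T$ without normalization. The stream function now vanishes on both walls, so \eqref{MAXP} becomes $M\le C_*\ve M$. Hence $M=0$ and $\bl u=0$. \qed

\section{Asymptotic behavior of the solution}\label{SAS}

\subsection{Decay estimate in the outlets}

\begin{proof}[Proof of Theorem \ref{T2}]
Existence and smoothness follow from Proposition \ref{PEX}. Fix an outlet and write $\Phi=\Phi_i$. An admissible solution $\bl u$ gives a solution $(\psi,\om)$ of \eqref{SYS} for $x\ge0$. The flow $\bl U^{\mS_i}_\Phi$ gives a solution $(\psi_*,\om_*)$ on all of $\Pi$, with the same coefficients.

We claim that there is $X$, independent of $\bl u$, such that $\mN_t(\psi,\om)\le\dl_0$ for all $t\ge X$. Otherwise there are admissible solutions $\bl u_n$ and points $t_n\to\infty$ with $\mN_{t_n}(\psi_n,\om_n)>\dl_0$. Translate $\psi_n$, $\om_n$, $J$ and $\beta_j$ by $t_n$. By Proposition \ref{PEX} and Definition \ref{DSTRIP}, a subsequence converges in $C^\infty_{\rm loc}(\overline\Pi)$. The limit solves \eqref{SYS} on all of $\Pi$, is bounded with all its derivatives, has coefficients obeying \eqref{COEF}, and satisfies $\mN_0\ge\dl_0$. This contradicts Lemma \ref{LMAX} and \eqref{E0}.

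For $t\ge X+2$, apply Proposition \ref{KEY} to $\psi$ and $\psi_*$ on the interval with centre $t$ and half-length $t-X$. We get
\[
\|\psi-\psi_*\|_{L^\infty(Q_t)}\le C(1+|\Phi|)\exp\Big(-\frac{c_0(t-X)}{1+|\Phi|}\Big).
\]
All derivatives of $\psi-\psi_*$ are bounded by Proposition \ref{PEX}. The interpolation inequality
\[
\|g\|_{C^{m+1}(Q_t)}\le C_m\|g\|_{L^\infty(Q_t)}^{1/2}\|g\|_{C^{2m+2}(Q_t)}^{1/2}
\]
then gives \eqref{DECAY} with $c=c_0/2$.
\end{proof}

\begin{remark}
By \eqref{NS}, the difference of the pressure gradients of $\bl u$ and $\bl U^{\mS_i}_{\Phi_i}$ obeys the same estimate \eqref{DECAY}.
\end{remark}

\subsection{The limit of large flux}

\begin{proof}[Proof of Theorem \ref{T3}]
We work on the cylinder $\mathcal C=(\bR/\ell\mathbb Z)\times(0,1)$. The statement is unchanged when $\ell$ is replaced by a multiple, so we assume $\ell\ge1$. Let $(\psi,\om)$ correspond to $\bl U^\mS_\Phi$. It satisfies \eqref{SMALL}, and it satisfies \eqref{VW0} for periodic $f$ vanishing at $s=0,1$.

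\emph{Step 1: compactness.} Put $\eta=\psi(1-\psi)$, and multiply the second equation of \eqref{SYS} by $\eta^2\om$. Since $\eta$ is constant on streamlines, the convection term integrates to zero. Hence
\[
\int_{\mathcal C}\eta^2|\na\om|^2\le4\int_{\mathcal C}\om^2|\na\eta|^2\le C\ell ,
\]
uniformly in $\Phi$. As $\eta\ge\frac12y(1-y)$ and $|\om|\le\dl_0$, the functions $\om$ form a precompact set in $L^4(\mathcal C)$. Since $\Dl\psi=J\om$, the functions $\psi$ form a precompact set in $W^{2,4}(\mathcal C)\subset C^1(\overline{\mathcal C})$.

Consider any limit along a sequence $|\Phi|\to\infty$. It satisfies $\Dl\psi=J\om$ and \eqref{SMALL}. So it has streamline functions $Y\in W^{2,4}$ and $W\in L^\infty$ obeying \eqref{YB} and, almost everywhere, \eqref{YEQ}. Dividing \eqref{VW0} by $\Phi$ and passing to the limit gives $\iint Wf_x=0$. Thus $W=F(s)$ for some bounded $F$, and the limit is an Euler flow.

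For $f=f(s)$, the flux is absent from \eqref{VW0}, so this identity passes to the limit as it stands. The limit therefore satisfies \eqref{VW} for all $f=f(s)$ in $H^2\cap H^1_0(0,1)$.

\emph{Step 2: there is only one limit.} Given two limits, we repeat Steps 2 and 3 of the proof of Proposition \ref{KEY} on $\mathcal C$, with $\rho\equiv1$ and $\mu=\me=0$. Those steps use only the regularity just stated. The difference $\Theta=F_1-F_2$ depends on $s$ alone. So does the test function, which now solves $\varphi''=\Theta$ with $\varphi(0)=\varphi(1)=0$, and hence it is allowed in \eqref{VW}. We obtain $H\le CZ$ and $Z\le\frac12Z$. The two limits coincide, and the whole family converges.

\emph{Step 3: identification of $F$.} For the limit, set $m_j=\int_0^\ell\beta_j\psi_y^2(x,j)\,dx$. This is the integral on the right of \eqref{LAW}. The circulation is conformally invariant, and $\Gamma(s)-\Gamma(0)=\int_{\{\psi<s\}}\Dl\psi$. Hence
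\[
\Gamma(s)=\int_0^\ell\frac{1+Y_x^2}{Y_s}\,dx,\qquad\Gamma'(s)=F(s)\int_0^\ell J(x,Y)Y_s\,dx .
\]
In particular, $\Gamma$ is positive and Lipschitz. Identity \eqref{VW} becomes
\[
\int_0^1F\,(\Gamma f')'\,ds=m_1f'(1)-m_0f'(0)\qquad\text{for all }f\in H^2\cap H^1_0(0,1).
\]
Let $F_0\in C^{1,1}$ solve $(\Gamma F_0')'=0$ with $\Gamma(j)F_0(j)=m_j$. Integration by parts shows that $F_0$ satisfies the same identity. Since $f\mapsto(\Gamma f')'$ maps onto $L^2(0,1)$, we get $F=F_0$. This proves \eqref{LAW} for some constant $G$.

\emph{Step 4: the constant $G$.} Let $\mB$ now denote the same form taken over one period. Identity \eqref{KID} holds for periodic fields, and $(\bl u_E\cdot\na\bl u_E)\cdot\bl n=(-1)^{j+1}\kappa|\bl u_E|^2$ on $\p_j\mS$. Therefore
\[
\mB(\bl u_E,\bl u_E)=\int_{\mathcal C}J\om^2+m_0-m_1=\int_0^1F\,\Gamma'\,ds+m_0-m_1=-\int_0^1\Gamma F'\,ds=G .
\]
On the other hand, multiplying \eqref{NS} by $\bl U^\mS_\Phi$ and integrating over one period gives $\mB(\bl U^\mS_\Phi,\bl U^\mS_\Phi)=\Phi P(\Phi)$. Since $\bl U^\mS_\Phi/\Phi\to\bl u_E$ in $H^1$ on a period, it follows that $P(\Phi)/\Phi\to G$.

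If $G=0$, then $\bl u_E$ is a periodic rigid motion with unit flux, that is, a nonzero constant vector. It is tangent to the walls, so they are straight. The boundary term in $\mB$ then forces $\al\equiv0$.
\end{proof}

\end{document}
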